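\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large A short proof of the CLT with random centering for Markov chains}

\bigskip

Abstract
\end{center}

Peligrad proved that an additive functional of a stationary, totally ergodic
Markov chain with $\mathrm{var}(S_{n})=O(n)$ satisfies the central limit
theorem, once $S_{n}$ is centered at its conditional expectation given the two
endpoints of the path. We give a short direct proof, in which the only limit
theorems quoted are the ergodic theorem and L\'{e}vy's continuity theorem. It
uses no martingales, and it needs ergodicity instead of total ergodicity. As a
separate complement, we show that the centered sums can be approximated by a
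single martingale with stationary differences.

\section{Introduction}

A natural hypothesis for the central limit theorem is that the variance of the
partial sums $S_{n}$ grows at most linearly. For additive functionals of a
stationary ergodic Markov chain $(\xi_{n})$, this hypothesis is sufficient when
the chain is reversible (Kipnis and Varadhan, 1986), and also when it is Harris
recurrent and aperiodic (Chen, 1999; see Brown, Rosenthal and Zhou, 2026, for a
recent extension). In general it is not. However, Peligrad (2020a, Theorem 1)
discovered that for every totally ergodic chain it implies the CLT for
\[
T_{n}=S_{n}-E(S_{n}|\xi_{0},\xi_{n}).
\]

Her proof follows the martingale method of Gordin (1969). The sum is cut into
disjoint blocks of length $m$ and decomposed into a martingale, an orthogonal
remainder and an incomplete block. The martingale CLT is applied to the blocks,
which is where total ergodicity enters. An approximation theorem for weak
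convergence then transfers the CLT to $T_{n}$, with $m$ running through a
suitable subsequence. The convergence of the variances is recovered at the end,
from the CLT, by Skorohod's representation and Fatou's lemma. The theorem is
applied in Peligrad (2020b, 2022a, 2022b), and the last of these papers adapts
the same construction to chains started at a point. We know of no other proof.

There is a more direct route. Let $Y$ be the sum over a window inside $[0,n]$,
centered at its own two endpoints. Then $Y$ has mean zero given the chain
outside the interior of the window, while $T_{n}-Y$ does not involve this
interior at all. Hence, for any measurable $g$ of at most linear growth,
\[
E\big(Y\,g(T_{n}-Y)\big)=0.
\]
We average this identity over all windows of length $m$. For linear $g$ it
leads in a few lines to the convergence of the variances. For exponential $g$
it leads to the differential equation of the normal characteristic function.
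This is the whole proof. The decomposition, the martingale CLT, the
approximation theorem, the subsequence and Skorohod's representation are no
longer needed. Since the window moves one step at a time, ergodicity is enough.

Two ideas are taken from Peligrad (2020a): conditioning on both the past and
the future, and comparing $T_{n}$ with shorter centered sums at a cost given by
a difference of variances. Our inequality (\ref{approx}) is a version, for
overlapping windows, of an identity in her proof. The way we deduce a limit
from it is the usual argument for Fekete's lemma. Proving normality through the
differential equation goes back to Stein (1972), Tikhomirov (1980) and
Bolthausen (1982). Jensen and K\"{u}nsch (1994) and Comets and Jan\v{z}ura
(1998) used that method, without mixing conditions, for sums of conditionally
centered local variables, and our treatment of the characteristic function
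follows their idea. Our contribution is to observe that it applies directly to
$T_{n}$, which is not given as a sum of that kind.

The statements are collected in Section 2 and proved in Section 3.

\section{Results}

Let $(\xi_{n})_{n\in\mathbb{Z}}$ be a stationary Markov chain with an arbitrary
measurable state space $(S,\mathcal{A})$ and marginal law $\pi$. We may take it
to be the coordinate process on $S^{\mathbb{Z}}$, and we write $\theta$ for the
shift. The chain is called ergodic if $\theta$ is ergodic, and totally ergodic
if all the powers $\theta^{m}$, $m\geq1$, are. Its past and future are
$\mathcal{F}_{n}=\sigma(\xi_{k},k\leq n)$ and
$\mathcal{F}^{n}=\sigma(\xi_{k},k\geq n)$.

Fix a real function $f$ with $\int f^{2}d\pi<\infty$ and $\int fd\pi=0$, and put
\[
X_{k}=f(\xi_{k}),\quad S_{n}=\sum_{k=1}^{n}X_{k},\quad
T_{n}=S_{n}-E(S_{n}|\xi_{0},\xi_{n}),\quad
\sigma_{n}^{2}=\frac{\|T_{n}\|^{2}}{n}.
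\]
Here $\|\cdot\|$ is the $\mathbb{L}^{2}$ norm. The symbol $\Rightarrow$ stands
for convergence in distribution, and $N(0,0)$ is the point mass at $0$.

\subsection{Central limit theorem}

The following is Theorem 1 of Peligrad (2020a), with total ergodicity weakened
to ergodicity.

\begin{theorem}
\label{main}Let the chain be ergodic and suppose that
\begin{equation}
\sup_{n\geq1}\frac{E(S_{n}^{2})}{n}<\infty. \label{var}
\end{equation}
Then there is a finite $\sigma\geq0$ such that
\begin{equation}
\lim_{n\rightarrow\infty}\frac{1}{n}\|S_{n}-E(S_{n}|\xi_{0},\xi_{n})\|^{2}
=\sigma^{2} \label{limit}
\end{equation}
and
\begin{equation}
\frac{S_{n}-E(S_{n}|\xi_{0},\xi_{n})}{\sqrt{n}}\Rightarrow N(0,\sigma^{2}).
\label{clt}
\end{equation}
\end{theorem}

In particular, stationary irreducible chains with a period larger than one are
covered.

\begin{remark}
The proof gives $\sigma^{2}=\sup_{n}\sigma_{n}^{2}$. So the limit law is
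degenerate exactly when every $S_{n}$ is almost surely a function of
$(\xi_{0},\xi_{n})$. Condition (\ref{var}) serves only to make $\sigma$ finite,
and it can be replaced by $\liminf_{n}\sigma_{n}^{2}<\infty$.
\end{remark}

\subsection{Martingale approximation}

The next result plays no part in the proof of Theorem \ref{main}. It shows that
the family of block martingales used by Peligrad can be replaced by one
martingale, with an exact formula for the error.

\begin{proposition}
\label{mart}Suppose that (\ref{var}) holds; the chain need not be ergodic. Then
the limit (\ref{limit}) exists, and there are martingale differences
$D_{k}=D_{0}\circ\theta^{k}$ for the filtration $(\mathcal{F}_{k})$, with
$\|D_{0}\|=\sigma$, such that $M_{n}=D_{1}+\dots+D_{n}$ satisfies
\[
\frac{1}{n}\|T_{n}-M_{n}\|^{2}=\sigma^{2}-\sigma_{n}^{2}
\quad\text{for all }n\geq1.
\]
\end{proposition}

For stationary ergodic martingale differences of finite variance $\sigma^{2}$
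one has $M_{n}/\sqrt{n}\Rightarrow N(0,\sigma^{2})$ (Billingsley, 1961). A
reader who prefers to quote this fact therefore obtains from Proposition
\ref{mart} a second proof of Theorem \ref{main}. We construct $D_{0}$ by
averaging projections, as Wu and Woodroofe (2004) and Zhao and Woodroofe (2008)
did for sums without the random centering.

\section{Proofs}

Apart from dominated convergence, the proof of Theorem \ref{main} quotes two
classical limit theorems. The first is the ergodic theorem: the averages of an
integrable, stationary and ergodic sequence converge in $\mathbb{L}^{1}$ to its
mean. The second is L\'{e}vy's continuity theorem: if characteristic functions
converge pointwise to a characteristic function, then the laws converge weakly.

\bigskip

\textbf{Proof of Theorem \ref{main}}

\bigskip

\emph{The identity.} For integers $a<b$ let
\[
T_{a,b}=\sum_{k=a+1}^{b}\big(X_{k}-E(X_{k}|\xi_{a},\xi_{b})\big)
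=T_{b-a}\circ\theta^{a}.
\]
This is a function of $\xi_{a},\dots,\xi_{b}$, and
\begin{equation}
E(T_{a,b}|\mathcal{F}_{a}\vee\mathcal{F}^{b})=0. \label{center}
\end{equation}
Indeed, for $A\in\mathcal{F}_{a}$ and $B\in\mathcal{F}^{b}$, the Markov
property at times $b$ and $a$ gives
$E(I_{A}T_{a,b}I_{B})=E\big(\mathbb{P}(A|\xi_{a})\,T_{a,b}\,
\mathbb{P}(B|\xi_{b})\big)=0$, and the sets $A\cap B$ form a generating
$\pi$-system.

If $[a,b]\subset[c,d]$, then $X_{a+1},\dots,X_{b}$ cancel in $T_{c,d}-T_{a,b}$,
and the two centerings involve only $\xi_{c},\xi_{a},\xi_{b},\xi_{d}$. So this
difference is $\mathcal{F}_{a}\vee\mathcal{F}^{b}$-measurable. By
(\ref{center}), for any measurable $g$ of at most linear growth,
\begin{equation}
E\big(T_{a,b}\,g(T_{c,d}-T_{a,b})\big)=0. \label{key}
\end{equation}

\emph{The variance.} Fix $m\geq1$. For $n\geq m$ put
\[
Y_{j}=T_{j,j+m},\qquad W_{n}=\frac{T_{n}}{\sqrt{n}},\qquad
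V_{n}=\frac{1}{m\sqrt{n}}\sum_{j=0}^{n-m}Y_{j}.
\]
By (\ref{center}), $Y_{j}$ and $Y_{l}$ are orthogonal when $|j-l|\geq m$.
Splitting the indices into the $m$ residue classes modulo $m$ and using the
Cauchy--Schwarz inequality, we get
$\|\sum_{j}Y_{j}\|^{2}\leq m\sum_{j}\|Y_{j}\|^{2}$. Also, (\ref{key}) with
$g(x)=x$ gives $E(Y_{j}T_{n})=\|Y_{j}\|^{2}=m\sigma_{m}^{2}$ for
$0\leq j\leq n-m$. Thus
\[
\|V_{n}\|^{2}\leq\frac{n-m+1}{n}\,\sigma_{m}^{2}=E(V_{n}W_{n}),
\]
and therefore
\begin{equation}
0\leq\|W_{n}-V_{n}\|^{2}\leq\sigma_{n}^{2}-\frac{n-m+1}{n}\,\sigma_{m}^{2}.
\label{approx}
\end{equation}
Hence $\liminf_{n}\sigma_{n}^{2}\geq\sigma_{m}^{2}$ for every $m$, so that
$\sigma_{n}^{2}\rightarrow\sigma^{2}:=\sup_{m}\sigma_{m}^{2}$. This supremum is
finite by (\ref{var}), because $\|T_{n}\|\leq\|S_{n}\|$. We have proved
(\ref{limit}).

\medskip

\emph{The characteristic function.} Fix $t\in\mathbb{R}$. By (\ref{key}) with
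$g(x)=e^{itx/\sqrt{n}}$, we have
$E(Y_{j}e^{-itY_{j}/\sqrt{n}}e^{itW_{n}})=0$ for $0\leq j\leq n-m$. Subtracting
these zero terms, we obtain $E(V_{n}e^{itW_{n}})=E(A_{n}e^{itW_{n}})$, where
\[
A_{n}=\frac{1}{mn}\sum_{j=0}^{n-m}h_{n}(Y_{j}),\qquad
h_{n}(y)=\sqrt{n}\,y\,\big(1-e^{-ity/\sqrt{n}}\big).
\]
Now $h_{n}(y)\rightarrow ity^{2}$ and $|h_{n}(y)|\leq|t|y^{2}$. By dominated
convergence and the ergodic theorem for $(Y_{j}^{2})$, as $n\rightarrow\infty$,
\[
E|A_{n}-it\sigma_{m}^{2}|\leq\frac{1}{m}E|h_{n}(Y_{0})-itY_{0}^{2}|
+|t|\,E\Big|\frac{1}{mn}\sum_{j=0}^{n-m}Y_{j}^{2}-\sigma_{m}^{2}\Big|
\rightarrow0.
\]
Let $\varphi_{n}(t)=E(e^{itW_{n}})$. Since
$\varphi_{n}^{\prime}(t)=iE(W_{n}e^{itW_{n}})$, we have
\[
r_{n}(t):=\varphi_{n}^{\prime}(t)+\sigma^{2}t\varphi_{n}(t)
=iE\big((W_{n}-V_{n}+A_{n}-it\sigma^{2})e^{itW_{n}}\big).
\]
The last two displays and (\ref{approx}) yield
\[
\limsup_{n\rightarrow\infty}|r_{n}(t)|\leq(\sigma^{2}-\sigma_{m}^{2})^{1/2}
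+|t|(\sigma^{2}-\sigma_{m}^{2}).
\]
The left side does not depend on $m$, so $r_{n}(t)\rightarrow0$ for every $t$.
Since $|r_{n}(s)|\leq\sigma+\sigma^{2}|s|$, dominated convergence gives
\[
e^{\sigma^{2}t^{2}/2}\varphi_{n}(t)-1
=\int_{0}^{t}e^{\sigma^{2}s^{2}/2}\,r_{n}(s)\,ds\rightarrow0.
\]
By L\'{e}vy's continuity theorem, (\ref{clt}) holds. \ $\square$

\bigskip

\textbf{Proof of Proposition \ref{mart}}

\bigskip

From the preceding proof we use only (\ref{center}) and (\ref{key}), which do
not require ergodicity. The operators
$\Pi_{k}=E(\cdot|\mathcal{F}_{k})-E(\cdot|\mathcal{F}_{k-1})$ are orthogonal
projections onto mutually orthogonal subspaces of $\mathbb{L}^{2}$. By
(\ref{center}), $T_{a,b}=\sum_{k=a+1}^{b}\Pi_{k}T_{a,b}$, and
$\Pi_{k}T_{a,b}=0$ for all other $k$. Define
\[
D_{k}^{(n)}=\frac{1}{n}\sum_{j\in\mathbb{Z}}\Pi_{k}T_{j,j+n}
=D_{0}^{(n)}\circ\theta^{k}.
\]
Only the $n$ indices $k-n\leq j<k$ contribute. By the Cauchy--Schwarz
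inequality and stationarity,
\[
\|D_{0}^{(n)}\|^{2}\leq\frac{1}{n}\sum_{j=-n}^{-1}\|\Pi_{0}T_{j,j+n}\|^{2}
=\frac{1}{n}\sum_{k=1}^{n}\|\Pi_{k}T_{n}\|^{2}=\sigma_{n}^{2}.
\]
By (\ref{var}) and the weak compactness of balls in a Hilbert space, a
subsequence of $(D_{0}^{(n)})$ converges weakly to some $D_{0}$ in the range of
$\Pi_{0}$, with $\|D_{0}\|^{2}\leq\liminf_{n}\sigma_{n}^{2}$. Then
$D_{k}=D_{0}\circ\theta^{k}$ are martingale differences, and $D_{k}^{(n)}$
converges weakly to $D_{k}$ along the same subsequence.

Fix $m$ and let $n\geq m$. The projection $\Pi_{1}+\dots+\Pi_{m}$ leaves
$T_{m}$ unchanged, so
\[
E\Big(T_{m}\sum_{k=1}^{m}D_{k}^{(n)}\Big)
=\frac{1}{n}\sum_{j=1-n}^{m-1}E(T_{m}T_{j,j+n}).
\]
By (\ref{key}) with $g(x)=x$, each of the $n-m+1$ terms with
$[0,m]\subset[j,j+n]$ equals $\|T_{m}\|^{2}$. Each of the other $2m-2$ terms is
at most $\|T_{m}\|\,\|T_{n}\|=O(\sqrt{n})$ in absolute value. Passing to the
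limit along the subsequence, we find $E(T_{m}M_{m})=\|T_{m}\|^{2}$, and so
\[
\frac{1}{m}\|T_{m}-M_{m}\|^{2}=\|D_{0}\|^{2}-\sigma_{m}^{2}.
\]
In particular
$\sup_{m}\sigma_{m}^{2}\leq\|D_{0}\|^{2}\leq\liminf_{n}\sigma_{n}^{2}$. Hence
(\ref{limit}) holds with $\sigma=\|D_{0}\|$, and the last display is the stated
formula. \ $\square$

\end{document}
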